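\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\algrenewcommand{\algorithmicrequire}{\textbf{Input}}
\algrenewcommand{\algorithmicensure}{\textbf{Output}}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Strongly Polynomial Algorithm for Stochastic Mean-Payoff Games\\ with a Fixed Number of Hub Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
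\maketitle

\begin{abstract}
We study zero-sum stochastic mean-payoff games with Max, Min, random, and concurrent vertices. Suppose that $k$ vertices, called hubs, include all concurrent vertices, and that control changes hands at most $h$ times on any hub-free walk to a random vertex. We compute the exact values, and optimal choices at all Max and Min vertices, in $N^{O((k+1)(h+1))}$ operations on real data, where $N$ is the size of the game. The algorithm is deterministic, and strongly polynomial for fixed $k$ and $h$. For perfect-information games with $k\ge1$ random vertices, it improves the bound $N^{O(2^k)}$ of Lu, Xiao, and Fang to $N^{O(k)}$. It also covers games with arbitrarily many random vertices, and all concurrent games with $k$ states. For the latter, an exponent linear in $k$ is forced by the algebraic degree of the values.
\end{abstract}

\section{Introduction}
\subsection{Basic concepts}

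A stochastic game between Max and Min is given by a finite directed multigraph $G=(V,E)$ without sinks. We write $E_u$ for the set of edges leaving $u$, $j(e)$ for the head of $e$, and $r_e\in\R$ for its reward. At vertex $u$ the players simultaneously choose actions $a\in I_u$ and $b\in J_u$ from finite sets, and play follows $e\in E_u$ with probability $p_e(a,b)$.

There are four kinds of vertices. At a Max vertex, Max chooses the edge to be followed and Min has a single action. Min vertices are symmetric. These two kinds are \emph{controlled}, and the choosing player is their \emph{owner}. At a random vertex both players have a single action, and we write $p_e$ for the probabilities. At a concurrent vertex the actions and probabilities are unrestricted. Let $V_R$ and $V_C$ be the sets of random and concurrent vertices. Put $n=|V|$ and $N=2+n+\sum_u|E_u||I_u||J_u|$.

Strategies can use randomization and the entire history. If the play is $e_0,e_1,\ldots$, Max receives the expectation of
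$$
\liminf_{T\to\infty}\frac1T\sum_{i<T}r_{e_i}.
$$
This game has a value~\cite{MN}. A strategy is $\varepsilon$-optimal if, from every initial vertex, it guarantees the value to within $\varepsilon$. For $\varepsilon=0$ it is called uniformly optimal. Games with $V_C=\varnothing$ are the BWR-games. When concurrent vertices are present, values can be irrational and optimal strategies need not exist.

For BWR-games with a fixed number of random vertices, Boros, Elbassioni, Gurvich, and Makino~\cite{BEGM} obtained a pseudo-polynomial algorithm. OpenAI~\cite{OpenAI} recently proved that linear programming is strongly polynomial, and that all BWR-games can be solved in time polynomial in their binary length. Building on the search procedure of that paper, Lu, Xiao, and Fang~\cite{LXF} solved BWR-games with $k$ random vertices in $N^{O(2^k)}$ operations, whatever the numerical data. Theirs is the result we improve.

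For concurrent games, Hansen et al.~\cite{HKLMT} computed exact values in polynomial time when the number of states is fixed. Oliu-Barton~\cite{OB} improved the dependence on that number, using a determinant formula of Attia and Oliu-Barton~\cite{AOB}. Values of arbitrary concurrent games can now be approximated in polynomial time~\cite{ACIT}, and exact values of recursive games can be found in output-polynomial time~\cite{SR}. All these bounds depend on the bit lengths of the data. With no restriction on the game, exact comparison of a value with a threshold is PosSLP-hard~\cite{AC}.

\subsection{Main result}

We use the model of~\cite{LXF}. Arithmetic operations and comparisons on real scalars have unit cost, and discrete control is charged by the bit. A strongly polynomial algorithm makes $\poly(N)$ operations and, on rational input, keeps all numbers of length polynomial in the input length. A real algebraic number is output as a nonzero polynomial having it as a root, together with the signs of all derivatives at that root. This \emph{Thom encoding} determines the root~\cite{BPR}.

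A \emph{hub set} is any set $X$ with $V_C\subseteq X\subseteq V$. Along a walk, list the owners of the controlled vertices and count how often the owner changes. The \emph{depth} of $X$ is the supremum of this count over the walks in $G-X$ that end at a random vertex. It is zero if there is no such walk.

\begin{theorem}\label{thm:main}
A game with a hub set of size $k$ and finite depth $h$ can be solved deterministically in $N^{O(K)}$ operations, where $K=(k+1)(h+1)$. The data are arbitrary real scalars, and the hub set need not be supplied. The algorithm returns the exact value at every vertex and one edge at every controlled vertex. For every $\varepsilon>0$, each player has an $\varepsilon$-optimal strategy that always uses the returned edges at that player's vertices.

If $V_C=\varnothing$, the values are returned as scalars and the edges form uniformly optimal pure stationary strategies. Otherwise the values are returned as Thom encodings. For fixed $K$ the algorithm is strongly polynomial.
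\end{theorem}

\begin{corollary}\label{cor:main}
The bound $N^{O(k+1)}$ holds for each of the following classes.
\begin{enumerate}
\item Games with $k$ vertices that are random or concurrent, and any number of controlled vertices. These include BWR-games with $k$ random vertices and all stochastic games with $k$ states.
\item BWR-games in which some $k$ vertices meet every walk from a Max vertex to a Min vertex. Here the numbers of Max, Min, and random vertices are all unrestricted.
\end{enumerate}
\end{corollary}

In the first case $X=V_R\cup V_C$ has depth zero, and in the second the given set has depth at most one. We know of no earlier strongly polynomial algorithm for concurrent games with a fixed number of states.

The order of the exponent is best possible for the first class when polynomials are written out in full. Hansen et al.~\cite{HKLMT} construct rational stopping games with $k$ states, $m$ actions per player, and a value of degree $m^{k-1}$. Replacing termination by absorbing controlled vertices gives mean-payoff games of size $\poly(k,m)$ with the same values. For $m\ge k\ge2$, their output has $N^{\Omega(k)}$ coefficients.

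Theorem~\ref{thm:main} does not give a strongly polynomial algorithm for all BWR-games. We leave that question open.

\subsection{Main ideas of the proof}

We treat the discount as a formal parameter tending to one and stop the game at the hubs. The other vertices split into a deterministic two-player part and a stochastic part with few changes of control.

Suppose first that the policies in the deterministic part are known. The value of each hub is then a bilinear game between two polytopes of occupation measures. These polytopes can have exponentially many vertices, so we cannot list pure strategies as in~\cite{AOB}. We take tensor products of their linear descriptions instead. The matrix-forest theorem shows that this relaxation is exact, so comparisons between values reduce to linear programs of size $N^{O(K)}$.

To find the policies in the deterministic part, we locate the unknown hub values by polynomially many linear tests, each involving at most two hubs. A test is answered by imposing it as an equation in place of the equation of one hub. This takes a single recursive call with one hub fewer. The recursion of~\cite{LXF} simulates its own lower level and squares the cost at each step. Ours simulates one fixed polynomial search, so each level contributes only a polynomial factor. Finally, we delete actions until the values satisfy a polynomial system with one unknown for each concurrent vertex.

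The determinant formula comes from~\cite{AOB}, the tensor relaxation follows Sherali and Adams~\cite{SA}, and our composition of games is the sequence form~\cite{vS}. Deciding a comparison from the residual of one equation extends the vertex eliminations in~\cite{HKLMT,ACS,LXF}. We also use the decomposition of Frank and Tardos~\cite{FT}, and the deterministic solver and discount selection of~\cite{LXF}.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:tensor} gives the comparison algorithm, and Section~\ref{sec:general} uses it to prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Discounted games and a formal discount}

For $0<\lambda<1$ put $\beta=1-\lambda$. For $z\in\R^V$ define the matrices
$$
A_u(z)=\Bigl(\sum_{e\in E_u}p_e(a,b)\bigl(r_e+\beta z_{j(e)}\bigr)\Bigr)_{a\in I_u,\,b\in J_u}.
$$
We write $\val$ for the value of a matrix game.

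\begin{theorem}[\cite{Shapley,BK,MN}]\label{thm:classical}
The $\beta$-discounted value vector $v=v(\lambda)$ is the unique solution of the Shapley equations $v_u=\val A_u(v)$, $u\in V$. It is semialgebraic in $\lambda$. The mean-payoff value vector exists and equals $\lim_{\lambda\to0^+}\lambda v(\lambda)$.
\end{theorem}

The usual formulation applies to edge rewards by taking the last traversed edge as the state.

A semialgebraic function of $\lambda$ has constant sign for all small $\lambda>0$. Signs of such functions always refer to this range. In particular, this orders the field $\F=\R(\lambda)$, in which our algorithm computes. Only finitely many signs occur in any argument below, so we may reason at one sufficiently small real $\lambda$.

An element of $\F$ is stored as a quotient of two polynomials, and its degree is the larger of their degrees. For determinants and linear systems, we clear denominators and use the division-free algorithm of~\cite{Berkowitz} and Cramer's rule. The cost is polynomial in the order and the degree.

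Every operation bound below includes the following assertion: on rational data, all intermediate bit lengths are polynomial in that bound and the length of the data.

\subsection{Linear programs and deterministic games}

We use two recent algorithms as black boxes.

\begin{theorem}[{\cite{OpenAI}; see also~\cite[Theorem~1]{LTF}}]\label{thm:lp}
A deterministic strongly polynomial algorithm decides feasibility of a system of real linear inequalities and returns a solution if there is one.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{LXF}}]\label{thm:det}
If all vertices are controlled, a deterministic strongly polynomial algorithm finds pure stationary strategies that are optimal from every vertex of the discounted game. The rewards and the discount $\beta\in(0,1)$ are arbitrary real inputs.
\end{theorem}

Linear programming over $\F$ was studied by Jeroslow~\cite{Jeroslow}. We need a strongly polynomial version.

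\begin{lemma}\label{lem:lp}
Consider linear equations and weak or strict linear inequalities over $\F$, with at most $s$ variables and constraints and degrees at most $d$. In $\poly(s,d)$ operations one can find a solution over $\F$, or conclude that the system has no real solution for any sufficiently small $\lambda>0$.
\end{lemma}
\begin{proof}
Motzkin's transposition theorem holds over every ordered field. Hence infeasibility over $\F$ has a certificate over $\F$, which remains valid for small real $\lambda$. It suffices to decide feasibility over $\F$.

Homogenize, split free variables, add slacks, and clear denominators. We must then find $z\ge0$ with $Hz=0$ and prescribed coordinates positive, where $H$ is a polynomial matrix. Each extreme ray of this cone has a generator whose nonzero entries are signed minors of $H$. The sum of these generators has maximal support and degree at most some explicit $\Delta=\poly(s,d)$. Write $z_i=\sum_{l\le\Delta}z_{il}\lambda^l$. Then $Hz=0$ is a real linear system in the $z_{il}$.

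Keep an index $l_i$ for each coordinate, initially zero. Let $C$ be the real cone given by $Hz=0$, by $z_{il}=0$ for $l<l_i$, and by $z_{il_i}\ge0$ whenever $l_i\le\Delta$. We maintain that $C$ contains every nonnegative solution of degree at most $\Delta$. For each $i$ with $l_i\le\Delta$, use Theorem~\ref{thm:lp} to seek a point of $C$ with $z_{il_i}\ge1$. If there is none, increase $l_i$ and repeat. The invariant is preserved, and there are polynomially many increases.

When all searches succeed, add the points found. The sum is positive in $\F$ at every coordinate with $l_i\le\Delta$. At the other coordinates it vanishes, as does every point of $C$. It is therefore a nonnegative solution of maximal support, which settles the problem. Every linear program takes its coefficients directly from $H$, so bit lengths do not accumulate.
\end{proof}

\subsection{A decomposition and search routine}

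The next lemma is the decomposition of~\cite{FT}, in the form used to prove~\cite[Lemma~2]{LXF}. We recall the argument to show that it works over $\F$. In this subsection, \emph{short} means of bit length $\poly(s,\log 2B)$.

\begin{lemma}\label{lem:ft}
Let $g\in\F^s$ and let $B\ge1$ be an integer. Put $Q=2^{s^2}(8B)^s$. In a number of operations polynomial in $s$, $\log 2B$, and the degree of $g$, one can find $p\le s$, positive $\mu_1,\ldots,\mu_p\in\F$, and $z_1,\ldots,z_p\in\Z^s$ such that
$$
g=\sum_{i\le p}\mu_iz_i,\qquad \norm{z_l}_\infty\le Q,\qquad
\Bigl\lVert g-\sum_{i\le l}\mu_iz_i\Bigr\rVert_\infty\le\frac{\mu_l}{4B}\quad(1\le l\le p).
$$
Each $\mu_l$ is a linear form in $g$ with short rational coefficients.
\end{lemma}
\begin{proof}
Let $w\ne0$ be the current remainder, initially $g$, and put $H=\norm w_\infty$. Bisection gives a short rational vector $\widetilde w$ within $1/(8BQ)$ of $w/H$. Lattice reduction~\cite{LLL} gives an integer $1\le q\le Q$ and $z\in\Z^s$ with $\norm{q\widetilde w-z}_\infty\le1/(8B)$. Thus $\norm{qw/H-z}_\infty\le1/(4B)$ and $\norm z_\infty\le q$.

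Set $\mu=H/q$ and subtract $\mu z$ from $w$. Zero coordinates remain zero, and those equal to $\pm H$ become zero, so there are at most $s$ steps. All comparisons are signs of short rational linear forms in $g$, which we evaluate over a common denominator.
\end{proof}

Let $\mathcal A(g,B)=\{a^\top g:a\in\Z^s,\ \norm a_1\le B\}$. Call the integers $a^\top z_l$ the \emph{digits} of $a^\top g$. They have magnitude at most $BQ$, and the digits after position $l$ contribute at most $\mu_l/4$ in absolute value. Considering the first nonzero digit gives
\begin{equation}\label{eq:sep}
|c|\ge\tfrac12\min_l\mu_l\qquad\text{for every nonzero }c\in\mathcal A(g,B).
\end{equation}

\begin{lemma}\label{lem:search}
Let $\theta$ be an unknown semialgebraic function of $\lambda$. There is a search making $\poly(s,\log2B)$ comparisons of $\theta$ with short rational linear forms in $g$, with the following property. Every $\theta'$ that gives the same answers satisfies $\sgn(\theta'-c)=\sgn(\theta-c)$ for all $c\in\mathcal A(g,B)$. Its other operations obey the bound of Lemma~\ref{lem:ft}.
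\end{lemma}
\begin{proof}
We choose digits $m_1,m_2,\ldots$ in turn and put $c_l=\sum_{i\le l}m_i\mu_i$. Suppose the answers so far determine the comparison with every form whose first $l-1$ digits differ from $m_1,\ldots,m_{l-1}$. A remaining form with $l$th digit $m$ lies within $\mu_l/4$ of $c_{l-1}+m\mu_l$.

Perform binary search among the points $c_{l-1}+(m+\frac12)\mu_l$ with $-BQ\le m<BQ$. This gives $m_l\in[-BQ,BQ]$ such that the answers place $\theta$ strictly above all remaining forms with a smaller digit, and strictly below those with a larger digit. After $p$ steps every remaining form equals $c_p$, and one more comparison finishes the search.
\end{proof}

\subsection{Polyhedral games}

A \emph{polyhedral game} in the variables $y_1,\ldots,y_d$ is a function
\begin{equation}\label{eq:poly}
\psi(y)=\max_{\xi\in P}\min_{\eta\in P'}\sum_{a,b}\xi_a\eta_b\Bigl(c_{ab}+\sum_s\kappa_{abs}y_s\Bigr),
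\qquad\kappa_{abs}\ge0,
\end{equation}
where $P=\{\xi\ge0:R\xi=0,\ \xi_0=1\}$ and $P'=\{\eta\ge0:R'\eta=0,\ \eta_0=1\}$ are nonempty and bounded. The indices $a,b$ include $0$. The \emph{size} of $\psi$ is the total number of rows and columns of $R$ and $R'$. Its \emph{weight} is the maximum of $\sum_{a,b,s}\xi_a\eta_b\kappa_{abs}$ on $P\times P'$. For coefficients in $\F$, all requirements refer to small $\lambda$.

By boundedness, every nonzero point of the cone $C=\{\xi\ge0:R\xi=0\}$ is a positive multiple of a point of $P$. The same holds for the cone $C'$ over $P'$. By the minimax theorem, the \emph{dual} $\bar\psi(y)=-\psi(-y)$ is a polyhedral game of the same size and weight. It is obtained by exchanging the players and negating the constants.

Affine functions with nonnegative slopes are polyhedral games. So are values of matrices whose entries are such functions.

\begin{lemma}\label{lem:compose}
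Let $\psi$ be a polyhedral game of size $S$ in $d$ variables. Let $\psi_1,\ldots,\psi_d$ be polyhedral games in $x$, of size at most $S'$ and weight at most one. Then $\psi(\psi_1(x),\ldots,\psi_d(x))$ is a polyhedral game of size $O((d+1)SS')$ whose weight is at most that of $\psi$. Each of its coefficients is a product of at most two given coefficients, up to sign.
\end{lemma}
\begin{proof}
Let $C_s,C'_s$ be the cones of $\psi_s$, and let $\Lambda_s(\cdot,\cdot\,;x)$ be its bilinear payoff. Max chooses $\xi\in P$ and vectors $\xi^{a,s}\in C_s$ with $\xi^{a,s}_0=\xi_a$. Min chooses $\eta\in P'$ and vectors $\eta^{b,s}\in C'_s$ with $\eta^{b,s}_0=\eta_b$. These choices form nonempty polytopes of the stated size. Use the payoff
$$
\sum_{a,b}\Bigl(\xi_a\eta_bc_{ab}+\sum_s\kappa_{abs}\Lambda_s(\xi^{a,s},\eta^{b,s};x)\Bigr).
$$
The coefficients of $x$ in $\Lambda_s(\xi^{a,s},\eta^{b,s};x)$ sum to at most $\xi_a\eta_b$, which bounds the weight.

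If Max takes $\xi^{a,s}$ to be $\xi_a$ times an optimal point for $\psi_s(x)$, then $\Lambda_s\ge\xi_a\eta_b\psi_s(x)$ against every choice of Min. Since $\kappa_{abs}\ge0$, an optimal $\xi$ guarantees the value of the composition. Min's guarantee is symmetric.
\end{proof}

\section{Systems of polyhedral games}\label{sec:tensor}

If $\psi_1,\ldots,\psi_d$ have weight less than one, then $y\mapsto(\psi_t(y))_t$ is a contraction in the maximum norm. We show how to compare quantities at its fixed point without computing that point.

\begin{theorem}\label{thm:compare}
Let $\psi_1,\ldots,\psi_d,\psi',\psi''$ be polyhedral games over $\F$ in $d\ge0$ variables, with sizes and degrees at most $S\ge2$. Suppose the first $d$ have weight less than one and the last two have weight at most one. Let $y$ solve $y_t=\psi_t(y)$ for all $t$. A routine \textup{\textsc{Compare}} computes $\sgn(\psi'(y)-\psi''(y))$ in $S^{O(d+1)}$ operations.
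\end{theorem}

\subsection{Description of the linear program}

We first decide whether $y_1>0$. Let $\xi_t,\eta_t$ be the strategy vectors of $\psi_t$, and let $C_t,C'_t$ be its cones. Write its payoff as $c_t+\sum_s\kappa_{ts}y_s$, where $c_t$ and $\kappa_{ts}$ are bilinear forms in $(\xi_t,\eta_t)$. Define a $d\times d$ matrix $L$ and further forms $\kappa_{t0}$ by
$$
L_{ts}=[s=t]\,\xi_{t,0}\eta_{t,0}-\kappa_{ts},\qquad
\kappa_{t0}=\xi_{t,0}\eta_{t,0}-\sum_{s=1}^d\kappa_{ts}.
$$
Each $\kappa_{ts}$ is nonnegative on $C_t\times C'_t$. The weight assumption makes $\kappa_{t0}$ positive when both of its arguments are nonzero points of these cones.

Let $\Delta(\xi,\eta)$ be the determinant of $L$ with its first column replaced by $(c_t)_t$. Row $t$ depends only on $(\xi_t,\eta_t)$, so $\Delta$ is linear in each of the $2d$ vectors. Hence
$$
\Delta(\xi,\eta)=(\xi_1\otimes\cdots\otimes\xi_d)^\top W(\eta_1\otimes\cdots\otimes\eta_d)
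$$
for a matrix $W$ with at most $S^d$ rows and columns. Its entries are the values of $\Delta$ at tuples of unit vectors.

A \emph{fiber in direction $t$} of a $d$-way array is the vector obtained by fixing all indices except the $t$th. Let $\mathcal C$ consist of the arrays all of whose fibers in direction $t$ lie in $C_t$, for every $t$. Thus $\mathcal C=\{\Xi\ge0:\mathbf R\Xi=0\}$ for an explicit matrix $\mathbf R$ with at most $dS^d$ rows. Define $\mathcal C'=\{\Upsilon\ge0:\mathbf R'\Upsilon=0\}$ from the cones $C'_t$ in the same way. These cones contain all tensor products of strategies, and usually much more. Our linear system, in the unknowns $\Xi$ and $\zeta$, is
\begin{equation}\label{eq:lp}
\Xi\ge0,\qquad\mathbf R\Xi=0,\qquad W^\top\Xi+\mathbf R'^\top\zeta>0.
\end{equation}

\subsection{Correctness of the linear program}

\begin{lemma}\label{lem:product}
If each linear form $\ell_t$ is nonnegative on $C'_t$, then $\ell_1\otimes\cdots\otimes\ell_d$ is nonnegative on $\mathcal C'$. If each is positive on $C'_t\setminus\{0\}$, the product is positive on $\mathcal C'\setminus\{0\}$. The same statements hold for $\mathcal C$.
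\end{lemma}
\begin{proof}
Apply $\ell_d$ to every fiber in direction $d$. The resulting $(d-1)$-way array is nonnegative, and by linearity it satisfies the equations in the other directions. Under the second hypothesis it is nonzero whenever the original array is. Induction on $d$ proves both claims.
\end{proof}

\begin{lemma}\label{lem:tensor}
System~\eqref{eq:lp} is feasible if and only if $y_1>0$.
\end{lemma}
\begin{proof}
Apply linear programming duality on the nonempty polytope of arrays in $\mathcal C'$ whose entries sum to one. It shows that~\eqref{eq:lp} is feasible exactly when some $\Xi\in\mathcal C$ satisfies
\begin{equation}\label{eq:strict}
\Xi^\top W\Upsilon>0\qquad\text{for all }\Upsilon\in\mathcal C'\setminus\{0\}.
\end{equation}

Put $\rho_t=c_t-(Ly)_t$, a bilinear form in $(\xi_t,\eta_t)$. Cramer's rule gives the identity
\begin{equation}\label{eq:cramer}
\Delta=y_1\det L+\sum_{t=1}^d(\adj L)_{1t}\,\rho_t.
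\end{equation}
The matrix $L$ is the Laplacian of the arc weights $\kappa_{ts}$ on $\{0,\ldots,d\}$, with node $0$ deleted. We use the matrix-forest theorem~\cite{Chaiken}. It states that $\det L$ is the sum of $\prod_s\kappa_{s,\phi(s)}$ over spanning trees directed toward $0$, where $\phi(s)$ is the successor of $s$. Likewise, $(\adj L)_{1t}$ is the sum of $\prod_{s\ne t}\kappa_{s,\phi(s)}$ over spanning forests directed toward the roots $0$ and $t$ in which $1$ belongs to the tree of $t$. In particular, $\prod_s\kappa_{s0}$ is a term of $\det L$.

Suppose $y_1>0$. Let $\xi_t$ be optimal for Max in $\psi_t(y)$, and put $\Xi=\bigotimes_t\xi_t$. Then $\rho_t(\xi_t,\cdot)$ is nonnegative on $C'_t$. By~\eqref{eq:cramer} and the forest expansion, $\Delta(\xi,\cdot)$ is a sum of products of linear forms, one for each $\eta_t$, each nonnegative on its cone. One of these products is $y_1\prod_t\kappa_{t0}(\xi_t,\cdot)$. Since product arrays span the space of arrays, $\Xi^\top W$ is the corresponding sum of tensor products. Lemma~\ref{lem:product} now gives~\eqref{eq:strict}.

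Suppose $y_1\le0$. Let $\eta_t$ be optimal for Min in $\psi_t(y)$, and put $\Upsilon=\bigotimes_t\eta_t\in\mathcal C'\setminus\{0\}$. Now $\rho_t(\cdot,\eta_t)$ is nonpositive on $C_t$. The same expansion, applied to $-\Delta(\cdot,\eta)$, gives $\Xi^\top W\Upsilon\le0$ for every $\Xi\in\mathcal C$. Thus~\eqref{eq:strict} fails.
\end{proof}

\subsection{Comparisons and running time}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Form the following system of $2d+3$ polyhedral games, all of weight less than one:
$$
z=\frac{z'+z''}3,\qquad z'=\frac{\psi'(y)}2,\qquad z''=\frac{\bar\psi''(\bar y)}2,\qquad
y_t=\psi_t(y),\qquad\bar y_t=\bar\psi_t(\bar y).
$$
Its solution has $\bar y=-y$ and $z=(\psi'(y)-\psi''(y))/6$. Take $z$ as the first variable. Lemmas~\ref{lem:tensor} and~\ref{lem:lp} decide whether $z>0$ for small $\lambda$. Exchanging $\psi'$ and $\psi''$ decides whether $z<0$.

Each of the two linear systems has $S^{O(d+1)}$ variables and constraints. Its entries are given coefficients or determinants of order $2d+3$. Constructing and solving the systems therefore takes $S^{O(d+1)}$ operations.
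\end{proof}

\section{General games}\label{sec:general}

Fix a hub set $X$ of size $k$ and depth $h$. Let $M$ be the set of vertices of $G-X$ from which a random vertex can be reached in $G-X$, allowing walks of length zero. Put $D=V\setminus(X\cup M)$. All vertices of $D$ are controlled, and their edges lead to $D\cup X$. Every walk in $M$ extends to a random vertex within $G-X$, so it has at most $h$ changes of owner.

\subsection{Preliminary results and basic lemmas}
\subsubsection{Stopping the game at the hubs}

For $x\in\R^X$, let $U(x)$ be the discounted value vector when play stops at each hub $t$ with payment $x_t$. Thus $U_t(x)=x_t$ on $X$, and the Shapley equations hold elsewhere. The map $U$ is monotone and nonexpansive in the maximum norm. Therefore
$$
f_t(x)=\val A_t(U(x)),\qquad t\in X,
$$
defines a monotone $\beta$-contraction. Its fixed point is the restriction $v_X$ of $v$ to $X$, and $v=U(v_X)$.

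A \emph{policy} $\pi$ selects an edge at each vertex of $D$, for both players. Define $U^\pi$ and $f^\pi$ as above, with these edges imposed. For $u\in D$ and $e\in E_u$, the \emph{residual} of $e$ is
$$
r_e+\beta U^\pi_{j(e)}(x)-U^\pi_u(x).
$$
Call $\pi$ \emph{optimal at $x$} if all residuals are nonpositive at Max vertices and nonnegative at Min vertices. In that case $U^\pi(x)$ solves the equations defining $U(x)$. Hence $U^\pi(x)=U(x)$ and $f^\pi(x)=f(x)$.

\begin{lemma}\label{lem:local}
Fix $\pi$ and $u\in V$. The function $U^\pi_u$ is a polyhedral game in $x$ of weight at most one. The value of any nonempty submatrix of $A_u(U^\pi(x))$ is a polyhedral game in $x$ of weight at most $\beta$. These games have size $N^{O(h+1)}$ and degree $\poly(N)$, and can be constructed in $N^{O(h+1)}$ operations.
\end{lemma}
\begin{proof}
For $u\in D\cup X$, follow $\pi$ until a hub is reached or a cycle closes. This shows that $U^\pi_u(x)$ is either a constant or a constant plus $\beta^ix_t$.

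Let $u\in M$. If $u$ is controlled, let $Z$ consist of the vertices reachable from $u$ by walks in $M$ that avoid the opponent's vertices. If $u$ is random, use walks in $M$ that avoid all controlled vertices. On $Z$ the Shapley equations describe a Markov decision process, with terminal payments $z_w=U^\pi_w(x)$ outside $Z$. Its value at $u$ is given by the linear program for occupation measures~\cite[Section~6.9]{Puterman}. The variables are $\phi_e\ge0$, for the edges with tail in $Z$, and the constraints are
$$
\sum_{e\in E_w}\phi_e=[w=u]+\beta\sum_{j(e)=w}\phi_e\quad(w\in Z),\qquad
\phi_e=p_e\sum_{e'\in E_w}\phi_{e'}\quad(w\in Z\cap V_R,\ e\in E_w).
$$
The owner of $u$, or Max if $u$ is random, optimizes
$$
\sum_e\phi_er_e+\beta\sum_{j(e)\notin Z}\phi_ez_{j(e)}.
$$
Adding the first family of constraints gives $\lambda\sum_e\phi_e+\beta\sum_{j(e)\notin Z}\phi_e=1$. The feasible set is therefore bounded, and the optimum is a polyhedral game in $z$ of weight at most one and size $\poly(N)$.

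The \emph{level} of a controlled vertex of $M$ is the largest number of changes of owner on a walk in $M$ starting there. It is at most $h$. If $u$ is controlled, every edge leaving $Z$ ends in $D\cup X$ or at an opponent's vertex of smaller level. Induction on the level and Lemma~\ref{lem:compose} thus handle the controlled vertices of $M$. One more composition handles the random vertices, and a last one handles the submatrices. There are at most $h+3$ rounds of composition. Each multiplies the size by $\poly(N)$ and increases the degree by at most one.
\end{proof}

\subsubsection{Policies for the deterministic part}

An \emph{elementary form} is zero or a function $\ell(x)=\gamma x_s-\gamma'x_{s'}$, with $s,s'\in X$ and $\gamma,\gamma'\in\{0,1,\beta,\ldots,\beta^n\}$. A \emph{test} asks for the sign of $\ell(x)-c$, where $\ell$ is elementary and $c\in\F$. As in~\cite{LXF}, consider the vector
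$$
g=\Bigl(\beta^ir_e,\ \frac{\beta^ir_e}{1-\beta^l}\Bigr)_{e\in E,\ 0\le i\le n,\ 1\le l\le n}.
$$

\begin{proposition}\label{prop:locate}
Let $x^\circ$ be an unknown semialgebraic function of $\lambda$ with values in $\R^X$, accessible through tests. A routine \textup{\textsc{FindPolicy}} returns a policy optimal at $x^\circ$, using $\poly(N)$ tests and $\poly(N)$ other operations. The constants in its tests are rational linear forms in $g$ with coefficient length $\poly(N)$.
\end{proposition}
\begin{proof}
A play in $D$ under a policy reaches a hub or repeats a vertex within $n$ steps. Summing the rewards, with a geometric series for the cycle, shows that every residual of every policy has the form
\begin{equation}\label{eq:residual}
\ell(x)+a^\top g,\qquad\ell\text{ elementary},\quad a\text{ integral},\quad\norm a_1\le2n+1.
\end{equation}
For each of the polynomially many elementary forms $\ell$, apply Lemma~\ref{lem:search} to $\theta=\ell(x^\circ)$ with $B=2n+1$. The answers form a linear system over $\F$ that $x^\circ$ satisfies for small $\lambda$. Lemma~\ref{lem:lp} finds a solution $\widehat x\in\F^X$. Every expression~\eqref{eq:residual} has the same sign at $\widehat x$ as at $x^\circ$. It remains to find a policy optimal at $\widehat x$.

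Append the entries $\beta^i\widehat x_t$, for $0\le i\le n$ and $t\in X$, to $g$, obtaining $g'$. Every residual at $\widehat x$ lies in $\mathcal A(g',B')$, where $B'=2n+3$. Let $q$ be the product of the denominators in $g'$. Let $\omega$ be the real vector of all coefficients of $q$ and of the polynomials $qg'_i$. By~\eqref{eq:sep}, we can compute $\delta>0$ that is at most the magnitude of every nonzero element of $\mathcal A(\omega,B')$. Put
$$
H=B'\norm\omega_\infty,\qquad\lambda_0=\min\{1/2,\ \delta/(4H)\}.
$$
Consider $q$, or $q$ times any residual at $\widehat x$. The coefficients of this polynomial lie in $\mathcal A(\omega,B')$. If it is nonzero, its lowest nonzero coefficient has magnitude at least $\delta$. After dividing by the corresponding power of $\lambda_0$, the higher terms contribute at most $H\lambda_0/(1-\lambda_0)\le\delta/2$ at $\lambda_0$. Hence $q(\lambda_0)\ne0$, and every residual has the same sign at $\lambda_0$ as in $\F$.

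Apply Theorem~\ref{thm:det} on $D\cup X$ with discount $1-\lambda_0$. In this game, each hub $t$ is made a controlled vertex whose only edge is a loop of reward $\lambda_0\widehat x_t(\lambda_0)$. The resulting policy has the required residual signs at $\lambda_0$. It is therefore optimal at $\widehat x$, and hence at $x^\circ$.
\end{proof}

\subsubsection{Eliminating a hub}

A \emph{substitution} consists of a set $Y\subseteq X$ of free hubs and an affine map $\Phi$ from $\R^Y$ to $\R^X$, with coefficients in $\F$. We require $\Phi_t(y)=y_t$ for $t\in Y$. Every other coordinate must be constant or of the form $\alpha y_s+c$ with $0\le\alpha\le1$.

Such a map is monotone and nonexpansive. Consequently $y\mapsto f_Y(\Phi(y))$ is a monotone $\beta$-contraction, where $f_Y=(f_t)_{t\in Y}$. Let $y^\Phi$ be its fixed point and put $x^\Phi=\Phi(y^\Phi)$. Both are semialgebraic in $\lambda$. For the identity substitution, $x^\Phi=v_X$.

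For a test $\ell(x)-c$, the function $\ell(\Phi(y))-c$ involves at most two variables. If it involves two, their coefficients have opposite signs. Unless it is constant, choose $t$ with a coefficient of largest magnitude and write
\begin{equation}\label{eq:normal}
\ell(\Phi(y))-c=\nu\,(y_t-\alpha y_{t'}-c'),\qquad\nu\ne0,\quad t'\ne t,\quad0\le\alpha\le1.
\end{equation}
The term in $y_{t'}$ is omitted if only one variable occurs. Replacing $y_t$ by $\alpha y_{t'}+c'$ in $\Phi$ gives a substitution $\Phi'$ with free set $Y'=Y\setminus\{t\}$.

\begin{lemma}\label{lem:sign}
In this notation,
$$
\sgn\bigl(\ell(x^\Phi)-c\bigr)=\sgn(\nu)\,\sgn\bigl(f_t(x^{\Phi'})-x^{\Phi'}_t\bigr).
$$
\end{lemma}
\begin{proof}
Let $F=f_Y\circ\Phi$, and let $\widehat y$ be the restriction of $x^{\Phi'}$ to $Y$. Then $\Phi(\widehat y)=x^{\Phi'}$ and $\widehat y_t=\alpha\widehat y_{t'}+c'$. Moreover $F_s(\widehat y)=\widehat y_s$ for $s\ne t$. Put $\rho=F_t(\widehat y)-\widehat y_t$ and $w=y^\Phi-\widehat y$. By~\eqref{eq:normal}, we must show that $w_t-\alpha w_{t'}$ has the sign of $\rho$.

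If $\rho=0$, then $\widehat y$ is the fixed point and $w=0$. Suppose $\rho>0$. Then $\widehat y\le F(\widehat y)$, so iteration of $F$ gives $w\ge0$. Also $w\ne0$, because $\widehat y$ is not fixed. For $s\ne t$,
$$
w_s=F_s(y^\Phi)-F_s(\widehat y)\le\beta\norm w_\infty.
$$
Thus $w_t=\norm w_\infty$ and $w_t-\alpha w_{t'}\ge(1-\beta)\norm w_\infty>0$. The case $\rho<0$ is symmetric.
\end{proof}

\begin{algorithm}[H]
\caption{\textsc{EliminateHubs}}\label{alg:eliminate}
\small
\begin{algorithmic}[1]
\Require A substitution $\Phi$ with free set $Y$
\Ensure A policy optimal at $x^\Phi$
\State Start \textsc{FindPolicy} for the unknown point $x^\Phi$
\For{each test $\ell(x)-c$ that it makes}
  \If{$\ell(\Phi(y))-c$ does not depend on $y$}
    \State Answer with the sign of this constant
  \Else
    \State Obtain $\nu,t,\Phi',Y'$ from~\eqref{eq:normal} and set $\pi'\gets\Call{EliminateHubs}{\Phi'}$
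    \State By \textsc{Compare}, find the sign $\rho$ of $f^{\pi'}_t(\Phi'(y))-\Phi'_t(y)$ at the solution of $y=f^{\pi'}_{Y'}(\Phi'(y))$
    \State Answer with $\sgn(\nu)\rho$
  \EndIf
\EndFor
\State \Return the policy found
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:eliminate}
Started from the identity substitution, Algorithm~\ref{alg:eliminate} returns a policy optimal at $v_X$ in $N^{O(K)}$ operations.
\end{proposition}
\begin{proof}
We prove by induction on $|Y|$ that every call returns a policy optimal at its point $x^\Phi$. If $Y$ is empty, all tests are constant and Proposition~\ref{prop:locate} applies.

Otherwise consider a nonconstant test. By induction $\pi'$ is optimal at $x^{\Phi'}$, so $f^{\pi'}$ and $f$ agree there. Hence $y^{\Phi'}$ is the unique solution of the system passed to \textsc{Compare}. Lemmas~\ref{lem:local} and~\ref{lem:compose} show that the equations of this system and the two compared functions meet the hypotheses of Theorem~\ref{thm:compare}. Lemma~\ref{lem:sign} shows that the answer to the test is correct. Proposition~\ref{prop:locate} then gives the claim.

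The recursion has depth at most $k$. Each call makes $\poly(N)$ tests, with a bound independent of $\Phi$, so there are $N^{O(k)}$ calls.

The numerical data do not grow along the recursion. Indeed, $\Phi(y)$ is the unique point with $x_Y=y$ that satisfies the $k-|Y|$ test equations imposed by the ancestor calls. The constants of these equations are forms in the original vector $g$ with coefficient length $\poly(N)$. We recompute $\Phi$ from them by Cramer's rule, so its degrees and rational bit lengths are polynomially bounded. Only policies and signs are returned to a parent call.

Each use of \textsc{Compare} consequently has $d\le k$ and $S=N^{O(h+1)}$, and costs $N^{O(K)}$ operations. Multiplying by the number of tests proves the bound.
\end{proof}

\subsubsection{Minimal submatrices}

Call a matrix \emph{minimal} if every deletion of one row or column that leaves a nonempty matrix changes its value. The following fact about completely mixed games goes back to Kaplansky~\cite{Kaplansky}.

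\begin{lemma}\label{lem:minimal}
A minimal matrix $H$ of value zero is square and singular, and the entries of $\adj H$ are all positive or all negative. Conversely, a matrix with these three properties has value zero.
\end{lemma}
\begin{proof}
Every optimal strategy of a minimal matrix has full support, since an unused row or column could be deleted. By complementary slackness, optimal strategies $\xi,\eta$ satisfy $\xi^\top H=0$ and $H\eta=0$.

Suppose the left kernel had dimension at least two. We could then move $\xi$ within it, keeping the coordinate sum fixed, until a coordinate vanished. This would give an optimal strategy without full support. So the left kernel has dimension one, and by symmetry so does the right kernel. Hence $H$ is square of corank one, and $\adj H$ is a nonzero multiple of $\eta\xi^\top$. For a matrix of order one the adjugate is $1$.

Conversely, a row and a column of $\adj H$, normalized to sum to one, are strategies that guarantee zero for the two players.
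\end{proof}

\subsection{Description of the main algorithm}

Once the policy on $D$ is known, \textsc{Compare} can decide whether a submatrix of $A_u(v)$ has value $v_u$. We use these decisions to reduce every vertex to a minimal submatrix.

\begin{algorithm}[H]
\caption{Exact mean-payoff values and optimal edges}\label{alg:main}
\small
\begin{algorithmic}[1]
\Require A stochastic game $G$
\Ensure Its mean-payoff values and an optimal edge at every controlled vertex
\State Find a hub set $X$ minimizing $(k+1)(h+1)$
\State $\pi\gets\Call{EliminateHubs}{\text{identity}}$
\For{each vertex $u$}
  \State Delete rows and columns of $A_u(v)$, one at a time, as long as the value remains $v_u$
\EndFor
\State Compute $\lim_{\lambda\to0^+}\lambda v(\lambda)$ from the retained actions, using~\eqref{eq:limit} if $V_C\ne\varnothing$
\State \Return these values and the edges retained at the controlled vertices
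\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The depth of a given set is computed in polynomial time, by a longest-walk computation on pairs consisting of a vertex and the most recent owner. For $i=1,2,\ldots$, try all hub sets with fewer than $i$ vertices until one has $(k+1)(h+1)\le i$. This takes $N^{O(K)}$ operations.

By Proposition~\ref{prop:eliminate}, $v_X$ solves $x=f^\pi(x)$ and $v=U^\pi(v_X)$. By Lemma~\ref{lem:local}, each attempted deletion is decided by one call to \textsc{Compare} on this system. There are $\poly(N)$ attempts. For small $\lambda$, the retained submatrix at each vertex $u$ is minimal and has value $v_u$. At a controlled vertex it is therefore a single entry, equal to $v_u$.

\paragraph{Optimality.}
Restrict Max to the retained edge at each Max vertex, and leave all other actions available. For small $\lambda$, the vector $v(\lambda)$ satisfies the Shapley equations of this restricted game. By Theorem~\ref{thm:classical}, the two games have the same mean-payoff values. An $\varepsilon$-optimal strategy for Max in the restricted game is thus $\varepsilon$-optimal in $G$, and it uses the retained edges. The argument for Min is symmetric. If $V_C=\varnothing$, the retained edges determine each player's strategy. That strategy is $\varepsilon$-optimal for every $\varepsilon>0$, and hence uniformly optimal.

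\paragraph{Values.}
Let $G^*$ be the game with only the retained actions. Its discounted value is $v(\lambda)$ for small $\lambda$, and its Shapley equations outside $V_C$ are linear. Solving them expresses each coordinate as an affine function $\Lambda_u(\lambda,x)$ of the values $x$ on $V_C$. The coefficients have degree $\poly(N)$ and a common denominator $q(\lambda)$, the determinant of the linear system. This determinant is positive for $0<\lambda<1$. If $V_C=\varnothing$, then $\lambda\Lambda_u$ is a rational function, and its limit is read from the lowest coefficients.

Otherwise, for $t\in V_C$, take the retained submatrix of $A_t(\Lambda(\lambda,x))$, subtract $x_t$ from every entry, and multiply by $q(\lambda)$. Call the resulting polynomial matrix $H_t(\lambda,x)$. It is square by Lemma~\ref{lem:minimal}. Let $\Theta(\lambda,x)$ state that $0<\lambda<1$ and that, for every $t\in V_C$, the determinant of $H_t$ vanishes and the entries of $\adj H_t$ have a common nonzero sign.

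For small $\lambda$, Lemma~\ref{lem:minimal} shows that the restriction of $v(\lambda)$ to $V_C$ satisfies $\Theta$. By the converse in that lemma, any solution of $\Theta$ extends to a solution of the Shapley equations of $G^*$, so there is no other. The mean-payoff value at $u$ is therefore the unique real $z$ satisfying
\begin{equation}\label{eq:limit}
\forall\varepsilon>0\ \ \exists(\lambda,x):\qquad
\lambda<\varepsilon,\quad\Theta(\lambda,x),\quad|\lambda\Lambda_u(\lambda,x)-z|<\varepsilon.
\end{equation}

After clearing $q$, this formula has $\poly(N)$ polynomials of degree $\poly(N)$ in at most $k+3$ variables. Division-free determinant computations expand them in $N^{O(k+1)}$ operations.

We now use quantifier elimination~\cite[Theorem~14.16]{BPR}. For $s$ polynomials of degree at most $d$, one free variable, and two quantifier blocks of sizes $1$ and $l$, it takes $(sd)^{O(l)}$ operations. On integer input of bit length $\tau$, its intermediate bit lengths are $\tau d^{O(l)}$. Here $l\le k+1$. The result is a condition on the signs of univariate polynomials in $z$. Since it defines a single point, that point is a root of one of the nonzero polynomials. Univariate sign determination~\cite[Chapter~10]{BPR} identifies the root and gives its Thom encoding in $N^{O(k+1)}$ operations.

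\paragraph{Complexity.}
Every step takes $N^{O(K)}$ operations. The recursion of Algorithm~\ref{alg:eliminate} does not accumulate numerical data, and the steps of Algorithm~\ref{alg:main} pass only discrete choices to one another. For fixed $K$, the bit bounds of the individual routines thus give polynomial bit length throughout.
\end{proof}

\end{document}
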